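\documentclass[letterpaper]{article}
\usepackage[totalwidth=420pt,totalheight=625pt]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\cl}{\mathit{cl}}
\newcommand{\inn}{\mathit{in}}
\newcommand{\out}{\mathit{out}}
\newcommand{\cw}{\mathit{cw}}

\title{Answer-Set Programming with Binary Weights:\\ When Bounded Treewidth is Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Logic programs with weight constraints are NP-hard even at treewidth~1 if the weights are written in binary. We show that, on bounded treewidth, the size of the numbers can be replaced by a condition number, which measures how strongly near-solutions outweigh solutions. For every program of treewidth $w$, size $n$ and condition number $\kappa$, a deterministic algorithm decides consistency exactly and counts the stable models up to a factor $1\pm\eps$ in time $f(w)(n\kappa)^{O(w)}\eps^{-O(1)}$. No constraint is relaxed. The condition number is polynomial for every program after a small random perturbation of its bounds, and it is polynomial in the worst case for programs with packing or soft constraints. In particular, we obtain a fully polynomial-time approximation scheme for counting the solutions of \emph{arbitrarily many} knapsack inequalities of bounded incidence treewidth. Earlier schemes, even randomized ones, require a constant number of inequalities. Hardness results show that the exponent, the class of admissible side constraints, and the bound on the treewidth are best possible.
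\end{abstract}

\section{Introduction}

Weight constraints allow answer-set programs to speak about budgets, capacities and scores~\cite{NSS99}. The numbers in such constraints are often large, and an application may need more than one solution. Reasoning with probabilities, for example, amounts to a weighted count of stable models~\cite{LW16}. All these tasks are intractable, so it is natural to ask whether a tree-like structure of the program helps.

Pichler, R\"ummele, Szeider and Woltran~\cite{PRSW14} studied this question for normal \emph{programs with weight constraints} (PWCs) and the treewidth of the incidence graph. They solved the consistency problem in polynomial time for every fixed treewidth, provided that the numbers are written in unary. With binary numbers they proved it NP-complete at treewidth~1. Later algorithms for the incidence graph also count stable models, but their running time still depends on the numerical value of the bounds~\cite{FHMW17}.

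Research on approximate counting has met the same obstacle from the other side. The solutions of a knapsack inequality with binary weights can be counted approximately in polynomial time, and so can those of a constant number of such inequalities~\cite{MS04,Dyer03,GKM11}. The algorithms of~\cite{Dyer03,GKM11} for several inequalities scale the weights down. This enlarges the solution set by a polynomial factor \emph{per inequality}, which is too much once the number of inequalities grows.

In this paper we show how to pay this factor only for the constraints in a single bag of a tree decomposition. The resulting algorithm applies to all PWCs, with negation and with recursion through weight constraints.

\paragraph{Main results of the paper.}
\mbox{}

\smallskip
$\bullet$ \ We define a \emph{condition number} $\kappa$ for PWCs. It exceeds the largest bound in the program by at most a constant, and it can be exponentially smaller. Our main result (Theorem~\ref{thm:main}) is a deterministic algorithm that decides consistency, finds a stable model if there is one, and approximates the weighted number of stable models within a factor $1\pm\eps$ in time
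\[
2^{O(w^2\log w)}\,(n\kappa)^{O(w)}\,\eps^{-O(1)}.
\]
Here $n$ is the size of the program in binary and $w$ is its treewidth.

\smallskip
$\bullet$ \ We prove that $\kappa$ is polynomial \emph{in the worst case} for packing programs (Theorem~\ref{thm:packing}). This yields a deterministic fully polynomial-time approximation scheme (FPTAS) for counting the solutions of any system of knapsack inequalities of bounded incidence treewidth. We also obtain an FPTAS for programs whose large constraints are soft (Theorem~\ref{thm:soft}), and hence for inference in noisy threshold networks.

\smallskip
$\bullet$ \ We prove that $\kappa$ is polynomial with high probability for \emph{every} PWC whose large bounds are slightly perturbed (Theorem~\ref{thm:smoothed}). Thus bounded treewidth is enough for binary weights in the sense of smoothed analysis.

\smallskip
$\bullet$ \ We show that these results are tight in three respects. The exponent $O(w)$ is optimal under the Exponential Time Hypothesis. A dichotomy determines which Boolean side constraints can be added to knapsack inequalities without losing the FPTAS. Finally, no minor-closed class of unbounded treewidth admits even a randomized scheme unless $\mathrm{NP}=\mathrm{RP}$.

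\paragraph{Structure of the paper.}
Section~\ref{sec:background} fixes the notation, and Section~\ref{sec:condition} introduces the condition number. The algorithm is developed in Section~\ref{sec:dp}. Sections~\ref{sec:worst} and~\ref{sec:smoothed} bound the condition number in the worst case and in the smoothed setting. Section~\ref{sec:extensions} treats sampling and integer variables, and Section~\ref{sec:hardness} contains the lower bounds. We compare our techniques with earlier ones in Section~\ref{sec:discussion} and conclude in Section~\ref{sec:conclusion}.

\section{Background}
\label{sec:background}

\paragraph{Weight constraint programs.}
We follow~\cite{NSS99,PRSW14}. A PWC $\Pi=(A,\mathcal C,\mathcal R)$ consists of atoms, constraints and rules. A constraint $c=(S,l,u)$ has a set $S$ of distinct literals $a$ or $\neg a$ with positive integer weights, a lower bound $l=l(c)$, and an upper bound $u=u(c)$, which may be $\infty$. We do not insist on $l\le u$, and different constraints may have the same content. A rule $r$ has a head $H(r)\in\mathcal C$ and a body $B(r)\subseteq\mathcal C$. All numbers are written in binary. The \emph{constraint-width} $\cw(\Pi)$ is the largest finite bound.

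We write $a\leftarrow c_1,\dots,c_p$ for a rule with head $(\{(a,1)\},1,1)$. A \emph{denial} is a rule with the unsatisfiable head $(\emptyset,1,1)$. The \emph{choice rule} for $a$ has head $(\{(a,1)\},0,1)$ and an empty body.

\paragraph{Stable model semantics.}
For $I,X\subseteq A$ let
\[
W(c,I,X)=\sum_{(a,j)\in S,\ a\in X} j\ +\sum_{(\neg a,j)\in S,\ a\notin I} j,
\qquad W(c,I)=W(c,I,I).
\]
The set $I$ satisfies $c$ if $l(c)\le W(c,I)\le u(c)$. It is a \emph{model} if it satisfies the head of every rule whose body constraints it satisfies. Let $T_I(X)$ be the set of all $a\in I$ that occur positively in the head of some rule $r$ with
\[
l(c)\le W(c,I,X)\quad\text{and}\quad W(c,I)\le u(c)\qquad\text{for all }c\in B(r).
\]
This monotone map is the one-step consequence operator of the reduct $\Pi^I$. A model $I$ is \emph{stable} if it is the least fixed point of $T_I$. We write $\AS(\Pi)$ for the set of stable models, and call $\Pi$ \emph{consistent} if this set is nonempty.

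\paragraph{Weighted counting.}
Each atom has a positive rational \emph{activity} $\lambda(a)$, which is $1$ unless specified otherwise. We put
\[
\lambda(I)=\prod_{a\in I}\lambda(a),\qquad Z(\Pi)=\sum_{I\in\AS(\Pi)}\lambda(I),\qquad \lambda_0=\prod_{a\in A}\min(1,\lambda(a)).
\]
Throughout, $n$ is an upper bound on the encoding length of $\Pi$ and $\lambda$. We may assume that $|A|+2|\mathcal C|+|\mathcal R|\le n$. Moreover, $\lambda(I)\ge\lambda_0$ for all $I$, and $\sum_{I\subseteq A}\lambda(I)\le 2^n\lambda_0$. An FPTAS computes a number within a factor $1\pm\eps$ of $Z(\Pi)$, deterministically and in time polynomial in $n$ and $1/\eps$. An FPRAS is its randomized counterpart.

\paragraph{Tree decompositions and treewidth.}
A tree decomposition of a graph assigns a bag $\chi(t)$ of vertices to each node $t$ of a tree. Every edge must lie in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree. The treewidth is the least possible size of a largest bag, minus one. A rooted decomposition is \emph{normalized} if the root and the leaves have empty bags and every inner node is of one of three kinds. It introduces one vertex, it removes one vertex, or it is a branch node with two children whose bags equal its own. For a graph of treewidth at most $w$, a decomposition of width at most $2w+1$ can be found in time $2^{O(w)}$ times the number of vertices~\cite{Kor21}. It can be normalized in polynomial time without increasing the width~\cite{Kloks94}.

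The \emph{incidence graph} of $\Pi$ joins each constraint to the atoms that occur in it and to the rules in which it occurs. We let $w\ge2$ be an upper bound on its treewidth. The incidence graph of a system of inequalities or other constraints joins each constraint to its variables.

\begin{example}\label{ex:line}
Machines $1,\dots,m$ are arranged in a line, and machine $j$ has capacity $b_j$. Each job needs three consecutive machines, and job $i$ puts a load $a_{ij}$ on machine $j$. A set of jobs is feasible if no capacity is exceeded. We use a choice rule for each job $x_i$, and for each machine a denial whose body is the constraint $b_j+1\le\sum_i a_{ij}x_i$. The stable models are the feasible sets, and the treewidth is at most~$3$. The number of constraints, their length and their weights are all unbounded. We are not aware of an earlier FPRAS even for this example.
\end{example}

\section{The Condition Number}
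\label{sec:condition}

The \emph{thresholds} of a constraint $c$ are $l(c)$ and, if $u(c)$ is finite, $u(c)+1$. The constraint is satisfied when its weight reaches the first threshold but not the second. A program has at most $n$ thresholds.

Fix an integer $K\ge3$, the \emph{resolution}. The \emph{step} of a threshold $\theta$ is $d=\lfloor\theta/K\rfloor$. If $d=0$, then $\theta$ is \emph{rigid} and has the single position $\theta^{(0)}=\theta$. Otherwise it is \emph{movable} and has the positions
\[
\theta^{(-K)}=0,\qquad \theta^{(j)}=\theta+jd\quad(-K<j<K),\qquad \theta^{(K)}=\infty .
\]
Consecutive positions differ by at least $d$, and all finite positions are at most $2\theta$. A \emph{shift} $J$ selects a position index $j$ for every threshold. We write $|J|$ for the sum of the values $|j|$, and $\Pi_J$ for the program with the selected thresholds. For $0\le z\le 1/2$ we have
\begin{equation}\label{eq:geom}
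\sum_J z^{|J|}\le\Big(1+2\sum_{j\ge1}z^j\Big)^n\le e^{4nz}.
\end{equation}

\begin{definition}
Let $Z_K(\Pi)=\sum_J K^{-|J|}Z(\Pi_J)$. The \emph{condition number} $\kappa(\Pi)$ is the least $K\ge3$ such that $Z_K(\Pi)\le 2Z(\Pi)+\lambda_0/4$.
\end{definition}

The shift $J=0$ contributes $Z(\Pi)$ to $Z_K(\Pi)$. The other terms count near-solutions, with a discount of $1/K$ for each step by which a threshold has to be moved. Thus $\kappa$ is the resolution at which near-solutions stop dominating. The term $\lambda_0/4$ takes care of inconsistent programs. If $K\ge\cw(\Pi)+2$, then all thresholds are rigid and $Z_K=Z$. Hence $\kappa(\Pi)\le\max(3,\cw(\Pi)+2)$.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, given a PWC $\Pi$ with activities and $\eps\in(0,1]$, decides whether $\Pi$ is consistent, outputs a stable model if it is, and computes a number $\tilde Z$ with $|\tilde Z-Z(\Pi)|\le\eps Z(\Pi)$. It runs in time $2^{O(w^2\log w)}(n\kappa)^{O(w)}\eps^{-O(1)}$, where $\kappa=\kappa(\Pi)$ need not be known in advance.
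\end{theorem}

The theorem rests on the following statement, which makes no assumption on the condition number and is proved in the next section.

\begin{proposition}\label{prop:core}
Given a PWC $\Pi$ with activities, $K\ge3$ and $\eps\in(0,1]$, one can compute nonnegative numbers $\tilde Z$ and $\tilde Z_K$ with
\[
|\tilde Z-Z(\Pi)|\le\eps Z_K(\Pi)\qquad\text{and}\qquad|\tilde Z_K-Z_K(\Pi)|\le\eps Z_K(\Pi)
\]
in deterministic time $2^{O(w^2\log w)}(nK)^{O(w)}\eps^{-O(1)}$. If $\tilde Z>0$, then a stable model of $\Pi$ is found as well.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:core} with accuracy $\eps'=\eps/16$ for $K=3,4,\dots$ until one of the following two cases occurs.

If $\tilde Z_K<\lambda_0/2$, then $Z\le Z_K<\lambda_0$. So $Z=0$, and we report inconsistency.

If $\lambda_0/2\le\tilde Z_K\le3\tilde Z$, we output $\tilde Z$ and the stable model. In this case $(1-\eps')Z_K\le3(Z+\eps'Z_K)$, so $Z_K\le4Z$, and the error is at most $4\eps'Z\le\eps Z$.

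It remains to see that we stop at $K=\kappa$ at the latest. If $Z=0$, then $\tilde Z_\kappa\le(1+\eps')\lambda_0/4<\lambda_0/2$. If $Z>0$, then $Z_\kappa\le\frac94Z$. This gives $\tilde Z_\kappa\le2.4\,Z$ and $\tilde Z\ge0.85\,Z$, so $\tilde Z_\kappa\le3\tilde Z$.
\end{proof}

\section{Dynamic Programming Approach}
\label{sec:dp}

A table that records exact partial sums is exponentially large, while a table of rounded sums forgets which interpretations are solutions. Our tables instead hold a small weighted selection of actual partial interpretations. Rounded sums serve only to decide which ones to keep. The resolution $K$ is fixed throughout this section.

\paragraph{Threshold networks.}
We first pass to a formalism with a single kind of object. A \emph{network} has a finite vertex set $V$, a threshold $\theta_v$ for each vertex, and arcs with positive integer weights. Loops and parallel arcs are allowed. Every arc is \emph{recursive}, \emph{positive} or \emph{negative}. Given $M,X\subseteq V$, an arc leaving $u$ is \emph{active} if it is recursive and $u\in X$, or positive and $u\in M$, or negative and $u\notin M$. The \emph{load} $L_v(M,X)$ is the total weight of the active arcs entering $v$.

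We call $M$ \emph{stable} if it is the least fixed point of the monotone map $X\mapsto\{v:L_v(M,X)\ge\theta_v\}$. This is equivalent to the following two conditions.
\begin{itemize}
\item[(S1)] $L_v(M,M)<\theta_v$ for all $v\notin M$.
\item[(S2)] $M$ has an ordering $v_1,\dots,v_p$ with $L_{v_i}(M,\{v_1,\dots,v_{i-1}\})\ge\theta_{v_i}$ for all $i$.
\end{itemize}

The network of $\Pi$ has vertices $a,a^s$ for each atom, $c^l,c^u,c^h,c^\bot$ for each constraint, and $r$ for each rule. They are connected as follows, with weight $1$ unless stated otherwise.

\begin{center}
\begin{tabular}{llp{0.68\textwidth}}
vertex & threshold & entering arcs\\\hline
$c^l$ & $l(c)$ & a recursive arc of weight $j$ from $a$ for each $(a,j)$ in $c$, a negative arc of weight $j$ from $a$ for each $(\neg a,j)$ in $c$\\
$c^u$ & $u(c)+1$ & as for $c^l$, with positive in place of recursive arcs\\
$r$ & $2|B(r)|$ & recursive from $c^l$ and negative from $c^u$, for each $c\in B(r)$\\
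$c^h$ & $1$ & recursive from each $r$ with $H(r)=c$\\
$a^s$ & $1$ & recursive from each $c^h$ such that $a$ occurs positively in $c$\\
$a$ & $2$ & recursive from $a^s$, and a positive loop\\
$c^\bot$ & $3$ & positive of weight $2$ from $c^h$, negative from $c^l$, positive from $c^u$
\end{tabular}
\end{center}

If $u(c)=\infty$, then $c^u$ gets threshold $1$ and no entering arcs. A vertex that carries a threshold of $\Pi$ inherits its step $d_v$ and its positions. All other vertices are rigid, with $d_v=0$. So every rigid vertex has a threshold of at most $2n+K$. We extend the activities by $\lambda(c^\bot)=0$, and by $\lambda(v)=1$ on the remaining new vertices.

There are at most $4n$ vertices. Take a decomposition of the incidence graph of width at most $2w+1$, and replace each atom and constraint by its two or four vertices. This gives a tree decomposition of the network with bags of size at most $k=8w+8$.

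\begin{lemma}\label{lem:network}
For every shift $J$, the map $M\mapsto M\cap A$ is a bijection from the stable sets of the shifted network that contain no vertex $c^\bot$ onto $\AS(\Pi_J)$.
\end{lemma}

\begin{proof}
The arcs between vertices outside $A$ form an acyclic graph. So for each $I\subseteq A$ there is a unique set $M_I$ with $M_I\cap A=I$ that contains a vertex $v\notin A$ exactly when $L_v(M_I,M_I)\ge\theta_v$. Every stable set is of this form. By the table, $r\in M_I$ if and only if $I$ satisfies $B(r)$. Hence $c^\bot\in M_I$ if and only if $c$ is the head of a rule that $I$ violates.

Now fix $M=M_I$ and consider the map $X\mapsto\{v:L_v(M,X)\ge\theta_v\}$. In a fixed point $X$, the part outside $A$ is a monotone function of $X\cap A$, and an atom reaches its threshold exactly when it lies in $T_I(X\cap A)$. Thus the fixed points of this map correspond to those of $T_I$, and the correspondence preserves inclusion. The set $M_I$ corresponds to $I$. So $M_I$ is stable if and only if $I$ is the least fixed point of $T_I$.
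\end{proof}

\paragraph{Configurations and contexts.}
A \emph{configuration} on $U\subseteq V$ is a pair $x=(M_x,J_x)$, where $M_x\subseteq U$ and $J_x$ selects a position for each vertex of $U$. We denote the selected threshold of $v$ by $\theta_v^x$, and call $x$ \emph{unshifted} if $J_x=0$. Let $\Omega_U$ be the set of these configurations.

A \emph{table} on $U$ is a function $\mu:\Omega_U\to\mathbb Q_{\ge0}$. Its \emph{size} is the cardinality of its support, and $\mu(E)$ is the sum of its values on a set $E$. The exact table is
\[
\omega_U(x)=K^{-|J_x|}\prod_{v\in M_x}\lambda(v).
\]
It is the product of the tables $\omega_{\{v\}}$ for $v\in U$, each of which has size at most $4K+2$. A configuration $x$ on $V$ is \emph{stable} if $M_x$ is stable for the thresholds $\theta^x_v$. By Lemma~\ref{lem:network}, the stable configurations have total $\omega_V$-weight $Z_K(\Pi)$, and the unshifted ones among them have total weight $Z(\Pi)$.

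For the next three lemmas, fix a partition of $V$ into sets $U,B,O$ such that $|B|\le k$ and no arc joins $U$ and $O$. A \emph{context} is a configuration $y$ on $B\cup O$. Let
\[
E_y=\{x\in\Omega_U: (x,y)\text{ is stable}\},
\]
and let $E_y^0$ consist of the unshifted members of $E_y$. The \emph{relaxed context} $y^+$ arises from $y$ by moving the threshold of every movable $v\in B$ by one position, down if $v\in M_y$ and up if $v\notin M_y$. A threshold that is already at the respective end stays there.

Let $x\in\Omega_U$ and $Y\subseteq Q\subseteq B$. Think of $Q$ as the true vertices of $B$, and of $Y$ as those derived so far. Let $\cl_x(Q,Y)$ be the least set $X\subseteq U$ that contains every $v\in U$ with $L_v(M_x\cup Q,X\cup Y)\ge\theta^x_v$. We call $x$ \emph{$Q$-valid} if $\cl_x(Q,Q)=M_x$. For $v\in B$, let $\inn_x(v,Q,Y)$ be the weight of the arcs from $U$ to $v$ that are active for the pair $(M_x,\cl_x(Q,Y))$.

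Similarly, let $y$ be a context, $Q=M_y\cap B$ and $Y\subseteq Q$. Let $\cl_y(Y)$ be the least $X\subseteq O$ that contains every $v\in O$ with $L_v(M_y,X\cup Y)\ge\theta^y_v$. We call $y$ \emph{valid} if $\cl_y(Q)=M_y\cap O$. For $v\in B$, let $\out_y(v,Y)$ be the weight of the arcs from $B\cup O$ to $v$ that are active for $(M_y,\cl_y(Y)\cup Y)$.

Finally, let $\pi$ be a linear order on $Q$. For $v\in Q$ let $\pi_v$ be the set of predecessors of $v$, and for $v\in B\setminus Q$ let $\pi_v=Q$.

\begin{lemma}\label{lem:cut}
Let $y$ be a context and $Q=M_y\cap B$. Then $x\in E_y$ if and only if $x$ is $Q$-valid, $y$ is valid, and some order $\pi$ on $Q$ satisfies
\begin{equation}\label{eq:cut}
\inn_x(v,Q,\pi_v)+\out_y(v,\pi_v)\ge\theta^y_v\iff v\in Q\qquad\text{for all }v\in B.
\end{equation}
\end{lemma}

\begin{proof}
Let $M=M_x\cup M_y$, and use the thresholds selected by $(x,y)$. Call $X\subseteq V$ \emph{closed} if it contains every $v\notin B$ whose load $L_v(M,X)$ reaches its threshold. Since no arc joins $U$ and $O$, the least closed superset of $Y\subseteq Q$ is
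\[
\overline Y=Y\cup\cl_x(Q,Y)\cup\cl_y(Y).
\]
The sum in~\eqref{eq:cut} equals $L_v(M,\overline{\pi_v})$, and the two validity conditions together say that $\overline Q=M$.

($\Leftarrow$) Condition (S1) follows from $\overline Q=M$ and from~\eqref{eq:cut} for $v\notin Q$. So the least fixed point is contained in $M$. It is also closed. If it contains $\pi_v$ for some $v\in Q$, then it contains $\overline{\pi_v}$, and hence $v$. By induction along $\pi$ it contains $Q$, and therefore $\overline Q=M$.

($\Rightarrow$) Take an ordering of $M$ as in (S2), and let $\pi$ be its restriction to $Q$. By induction on its length, every initial segment $P$ of the ordering satisfies $P\subseteq\overline{P\cap B}$. This gives~\eqref{eq:cut} for $v\in Q$, and it gives $M\subseteq\overline Q$. Since $M$ is closed, $\overline Q=M$. Now~\eqref{eq:cut} for $v\notin Q$ follows from (S1).
\end{proof}

There can be exponentially many sets $E_y$, and they depend on all bits of the weights. The next lemma gives two descriptions of them. The first is coarse and uses few sets. The second is exact and has low dimension. A \emph{box} is a product of intervals.

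\begin{lemma}\label{lem:structure}
Let $D=k(k+1)+2$.
\begin{itemize}
\item[(a)] There is a family of at most $R=3k!\,(4n+2K+1)^k$ subsets of $\Omega_U$, called \emph{blocks}, such that for every context $y$, each $x\in E_y$ lies in a block that is contained in $E_{y^+}$.
\item[(b)] There are at most $3k!$ maps $\varphi_\pi:\Omega_U\to\mathbb Z^D$ such that each set $E_y$ and each set $E_y^0$ is a disjoint union of at most $k!$ preimages of boxes under these maps.
\end{itemize}
Membership in a block and the values $\varphi_\pi(x)$ can be computed in polynomial time.
\end{lemma}

\begin{proof}
There are at most $3k!$ pairs $(Q,\pi)$ consisting of a set $Q\subseteq B$ and an order on it.

(a) For $v\in B$, define the \emph{class} of a number $s\ge0$ as $\lfloor\min(s,2\theta_v)/(d_v+1)\rfloor$, where $\theta_v$ is the unshifted threshold. A movable vertex has at most $2K$ classes, and a rigid one has at most $4n+2K+1$. A block is specified by a pair $(Q,\pi)$ and one class for each $v\in B$. It consists of all $Q$-valid $x$ for which every number $\inn_x(v,Q,\pi_v)$ has the specified class.

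Let $x\in E_y$, take $\pi$ from Lemma~\ref{lem:cut}, and let $x'$ lie in the same block for $(Q,\pi)$ as $x$. All finite positions of $v$ are at most $2\theta_v$, so truncating the term $\inn$ at $2\theta_v$ has no effect on~\eqref{eq:cut}. After truncation, the terms for $x$ and $x'$ differ by at most $d_v$. For rigid $v$ they are therefore equal. For movable $v$, passing from $y$ to $y^+$ has one of two effects. Either it moves the threshold by at least $d_v$ in the direction that favors~\eqref{eq:cut}, or the threshold is at the end position where~\eqref{eq:cut} holds trivially. Neither the validity of $y$ nor $\out_y$ depends on the thresholds in $B$. Hence $x'\in E_{y^+}$ by Lemma~\ref{lem:cut}.

(b) Let $\varphi_\pi(x)$ list one bit for ``$x$ is $Q$-valid'', one bit for ``$x$ is unshifted'', and the numbers $\inn_x(v,Q,Y)$ for all $v\in B$ and all initial segments $Y$ of $\pi$. Pad the list with zeros to length $D$.

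If $y$ is not valid, then $E_y$ is empty. Otherwise let $Q=M_y\cap B$, fix an enumeration of $B$, and run the following procedure on a $Q$-valid $x$. Start with $Y=\emptyset$, and repeatedly add the first $v\in Q\setminus Y$ that satisfies
\[
\inn_x(v,Q,Y)+\out_y(v,Y)\ge\theta^y_v .
\]
The left-hand side is monotone in $Y$. So the procedure reaches $Y=Q$ if and only if some order satisfies~\eqref{eq:cut} for all $v\in Q$. Split $E_y$ according to the order $\pi$ that the procedure produces. Each part is defined by comparisons of single coordinates of $\varphi_\pi(x)$ with constants. These are the comparisons made by the procedure, those in~\eqref{eq:cut} for $v\notin Q$, and the validity bit. Each part is thus the preimage of a box. For $E_y^0$ we also fix the second bit.
\end{proof}

\paragraph{Compressing a table.}
We use the Beck--Fiala theorem~\cite{BF81} in the following form. Let $\mathcal S$ be a family of subsets of a finite set $G$ such that every element lies in at most $\Delta$ members, and let $p\in\mathbb Q^G$. Then one can compute, in deterministic polynomial time, integers $z_x\in\{\lfloor p_x\rfloor,\lceil p_x\rceil\}$ with $|\sum_{x\in S}(z_x-p_x)|\le\Delta$ for all $S\in\mathcal S$.

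\begin{lemma}[Compression]\label{lem:compress}
For $\delta\in(0,1]$ there is a number $\alpha=2^{O(k^2\log k)}(nK)^{O(k)}/\delta$ with the following property. Given a table $\mu$ on $U$ of size $s$, one can compute a table $\nu$ of size at most $\alpha s^{1/4}$, supported within the support of $\mu$, such that
\[
|\nu(E)-\mu(E)|\le\delta\,\mu(E_{y^+})\qquad\text{for every context $y$ and }E\in\{E_y,E_y^0\}.
\]
The time is polynomial in $\alpha$ and the encoding length of $\mu$.
\end{lemma}

\begin{proof}
Discard the configurations that lie in no block. By Lemma~\ref{lem:structure}(a), they belong to no set $E_y$. Assign every other configuration in the support to a block of least $\mu$-weight among those that contain it. This yields at most $R$ disjoint \emph{groups}.

\emph{Claim 1: If a group $G$ meets $E_y$, then $\mu(G)\le\mu(E_{y^+})$.}
Let $x\in G\cap E_y$, and let $\beta$ be the block of $G$. Some block $\beta'\subseteq E_{y^+}$ contains $x$. By the choice of $\beta$ we have $\mu(G)\le\mu(\beta)\le\mu(\beta')\le\mu(E_{y^+})$.

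Now put
\[
L=\lceil\log_2s\rceil+1,\qquad \Delta=3k!\,L^D,\qquad \xi=\frac{\delta}{R\,k!\,(2L)^D\Delta}.
\]

\emph{Claim 2: On each group $G$, the table $\mu$ can be replaced by a table $\nu$ of size at most $3/\xi$ such that $|\nu(E\cap G)-\mu(E\cap G)|\le(\delta/R)\,\mu(G)$ for all sets $E=E_y$ and $E=E^0_y$.}
In each coordinate of each $\varphi_\pi$, replace the values attained on $G$ by their ranks, which lie in $\{0,\dots,2^{L-1}-1\}$. Every rank lies in $L$ dyadic intervals of this range, and every interval is a disjoint union of at most $2L$ dyadic intervals. Let $\mathcal S$ consist of the nonempty preimages in $G$ of products of dyadic intervals, over all $\pi$. Then $G\in\mathcal S$, and each element of $G$ lies in at most $\Delta$ members of $\mathcal S$. By Lemma~\ref{lem:structure}(b), $E\cap G$ is a disjoint union of at most $k!\,(2L)^D$ members.

Choose a power of two $\eta$ with $\xi\mu(G)/2<\eta\le\xi\mu(G)$. Apply the Beck--Fiala theorem to $p_x=\mu(x)/\eta$, and put $\nu(x)=\eta z_x$. The error on $E\cap G$ is at most $k!\,(2L)^D\Delta\eta\le(\delta/R)\mu(G)$. The size of $\nu$ is at most $\sum_x z_x\le2/\xi+\Delta\le3/\xi$. This proves the claim.

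Apply Claim~2 to all groups. A group that misses $E_y$ causes no error on $E_y$ or $E_y^0$. Every other group causes an error of at most $(\delta/R)\mu(E_{y^+})$, by Claim~1. The total size is at most
\[
3R/\xi\le 9R^2(k!)^2(2L)^{2D}/\delta .
\]
Since $\ln s\le 8D\,s^{1/(8D)}$, we have $(2L)^{2D}\le D^{O(D)}s^{1/4}$. This gives the bound on the size. It also gives the bound on the time, because $|\mathcal S|\le s\Delta$.
\end{proof}

The error in Lemma~\ref{lem:compress} is measured against the relaxed context $y^+$ and not against $y$. This is why we carry the shifts along. The context $y^+$ is itself part of the sum that defines $Z_K$, at a discount that involves only the vertices of one bag.

\begin{proof}[Proof of Proposition~\ref{prop:core}]
Take a normalized tree decomposition of the network with $N=n^{O(1)}$ nodes and bags of size at most $k$. For a node $t$, let $U_t$ be the set of vertices removed at $t$ or below it. No arc joins $U_t$ to a vertex outside $U_t\cup\chi(t)$. Put $\delta=\eps/(2N(2K)^k)$.

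We compute a table on $U_t$ for every node, bottom-up. At a leaf, the empty configuration has weight $1$. An introduction node copies the table of its child. A node that removes $v$ multiplies the table of its child by $\omega_{\{v\}}$. A branch node multiplies the tables of its children, which are defined on disjoint vertex sets. After each multiplication we apply Lemma~\ref{lem:compress} with $U=U_t$ and $B=\chi(t)$.

At the root we have a table on $V$. Let $\tilde Z_K$ be its weight on the stable configurations, and $\tilde Z$ its weight on the unshifted stable ones. All configurations in its support have positive $\omega_V$-weight, so they contain no vertex $c^\bot$. If $\tilde Z>0$, then Lemma~\ref{lem:network} therefore yields a stable model of $\Pi$.

\emph{Error.} At any moment, $V$ is partitioned into the sets $U_t$ whose tables have not yet been used and the single vertices $v$ that have not yet been removed. The latter carry the tables $\omega_{\{v\}}$. The product of all these tables is a table on $V$. Let $\Sigma$ be its weight on the stable configurations, and $\Sigma^0$ its weight on the unshifted stable ones. Initially $(\Sigma,\Sigma^0)=(Z_K,Z)$, and at the end $(\Sigma,\Sigma^0)=(\tilde Z_K,\tilde Z)$. Multiplications change neither value.

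Consider the compression of a table $\mu$ at a node $t$, and let $\rho$ be the product of all other tables. Then
\[
\Sigma=\sum_y\rho(y)\mu(E_y),\qquad \Sigma^0=\sum_{y\text{ unshifted}}\rho(y)\mu(E^0_y).
\]
The vertices of $\chi(t)$ have not been removed yet, so their factors in $\rho$ are the tables $\omega_{\{v\}}$. Hence $\rho(y)\le K^k\rho(y^+)$. Moreover, the map $y\mapsto y^+$ is at most $2^k$-to-one. By Lemma~\ref{lem:compress}, each of $\Sigma$ and $\Sigma^0$ changes by at most
\[
\delta\sum_y\rho(y)\mu(E_{y^+})\le\delta K^k\sum_y\rho(y^+)\mu(E_{y^+})\le\delta(2K)^k\,\Sigma=\frac{\eps}{2N}\,\Sigma .
\]
There are at most $N$ compressions. So the total change of either value is at most
\[
\big((1+\eps/(2N))^N-1\big)Z_K\le\eps Z_K .
\]

\emph{Time.} Let $S=\max(\alpha^2,4K+2)$. A product of two tables of size at most $S$ is compressed to size at most $\alpha S^{1/2}\le S$. By induction, no table that we form has size more than $S^2$.

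It remains to bound the length of the numbers. After a compression, each entry is a power of two times an integer that is at most $3/\xi$. The largest absolute logarithm of a nonzero entry is subadditive under products of tables, and a compression raises it by $O(\log(S/\xi))$. So all entries have length polynomial in $n$, $K$ and $\log S$. Since $k=O(w)$, the stated time bound follows.
\end{proof}

\section{Worst-Case Tractability}
\label{sec:worst}

A program is well conditioned if its near-solutions can be repaired cheaply.

\begin{lemma}\label{lem:repair}
Let $g\ge1$ and $K\ge8ng$. If $Z(\Pi_J)\le g^{|J|}Z(\Pi)$ for all shifts $J$ at resolution $K$, then $\kappa(\Pi)\le K$.
\end{lemma}

\begin{proof}
By~\eqref{eq:geom} we have $Z_K\le e^{4ng/K}Z\le2Z$.
\end{proof}

\paragraph{Packing programs.}
A PWC is a \emph{packing program} with base $X\subseteq A$ and \emph{internal bound} $h$ if it satisfies the following conditions.
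\begin{itemize}
\item[(P1)] It contains a choice rule for each atom of $X$. Every other rule is a denial or has the form $a\leftarrow c_1,\dots,c_p$ with $a\notin X$.
\item[(P2)] Body constraints have only positive literals and no upper bound.
\item[(P3)] Every body constraint that mentions an atom outside $X$ has lower bound at most $h$.
\end{itemize}
The constraints over $X$ may have arbitrary binary weights and bounds. The derived atoms may depend on them, and recursively on each other. For instance, in Example~\ref{ex:line} we could let overloads spread to neighboring machines, and forbid only that too many machines are affected.

\begin{theorem}\label{thm:packing}
Let $\Pi$ be a packing program with internal bound $h$, and let $\Lambda\ge1$. Suppose that the activities are at most $\Lambda$ on the base and equal to $1$ elsewhere. Then $\kappa(\Pi)=O(n^2\Lambda+h)$. Hence $Z(\Pi)$ has an FPTAS for every fixed treewidth if $h$ and $\Lambda$ are polynomially bounded.
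\end{theorem}

\begin{proof}
Let $g=1+n\Lambda$ and $K=\max(h+1,\lceil8ng\rceil)$. Then only the lower bounds of body constraints over $X$ are movable. Call $S\subseteq X$ \emph{feasible} if its closure under the rules $a\leftarrow c_1,\dots,c_p$ satisfies the body of no denial. For $\Pi$ and for every $\Pi_J$, the stable models are exactly the closures of the feasible sets.

Let $S$ be feasible for $\Pi_J$. For each constraint $c$ whose threshold $\theta$ has a position index $j>0$, mark the $j$ heaviest atoms of $S$ in $c$, or all of them if there are fewer. Let $S'$ be the set of atoms of $S$ that are never marked. Then $|S\setminus S'|\le|J|$. We claim that, for every movable threshold,
\[
W(c,S')\ge\theta\quad\Longrightarrow\quad W(c,S)\ge\theta^{(j)}.
\]
This is clear for $j\le0$, so let $j>0$. If $W(c,S')\ge\theta$, then some atom of $S'$ has weight at least $\theta/n\ge\lfloor\theta/K\rfloor=d$ in $c$. Hence exactly $j$ atoms were marked for $c$, each of weight at least $d$, and $j<n\le K$. It follows that $W(c,S)\ge\theta+jd=\theta^{(j)}$.

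By the claim and (P2), the closure of $S'$ in $\Pi$ is contained in the closure of $S$ in $\Pi_J$. Furthermore, every denial body that holds in the former also holds in the latter. So $S'$ is feasible for $\Pi$. We have shown that every feasible set of $\Pi_J$ is a feasible set of $\Pi$ together with at most $|J|$ further atoms. Therefore
\[
Z(\Pi_J)\le Z(\Pi)\sum_{i=0}^{|J|}(n\Lambda)^i\le g^{|J|}Z(\Pi),
\]
and Lemma~\ref{lem:repair} applies.
\end{proof}

A \emph{knapsack system} is a set of inequalities $\sum_i a_{ij}x_i\le b_j$ over variables $x_i\in\{0,1\}$, with nonnegative integers written in binary. The encoding of Example~\ref{ex:line} turns it into a packing program, and it only attaches paths to the incidence graph.

\begin{corollary}\label{cor:knapsack}
Given a knapsack system of incidence treewidth at most $w$, with activities at most $\Lambda$ for some $\Lambda\ge1$, the total weight of its solutions can be approximated within a factor $1\pm\eps$ in deterministic time $2^{O(w^2\log w)}(n\Lambda)^{O(w)}\eps^{-O(1)}$.
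\end{corollary}

\paragraph{Soft constraints.}
An atom $e$ is an \emph{indicator} if it occurs only as the head of rules $e\leftarrow c_1,\dots,c_p$. A constraint is \emph{soft} if it occurs only in the bodies of such rules. Its \emph{strength} is the product of $\max(\lambda(e),1/\lambda(e))$ over the indicators $e$ of these rules. A soft constraint thus rewards or penalizes a stable model. It may have negative literals and two bounds, and the other rules are arbitrary.

\begin{theorem}\label{thm:soft}
Suppose that every constraint of $\Pi$ with a finite bound above $h$ is soft and has strength at most $\Lambda$, where $h,\Lambda\ge1$. Then $\kappa(\Pi)=O(n\Lambda+h)$. Hence $Z(\Pi)$ has an FPTAS for every fixed treewidth if $h$ and $\Lambda$ are polynomially bounded.
\end{theorem}

\begin{proof}
For $K=\max(h+2,\lceil8n\Lambda\rceil)$, only soft constraints of strength at most $\Lambda$ have movable thresholds. Delete all rules for indicators. Each stable model of the remaining program extends uniquely to a stable model of $\Pi$, and uniquely to one of $\Pi_J$, by adding the indicators that have a rule with a satisfied body. All stable models arise in this way. The two extensions differ only in the indicators of at most $|J|$ constraints. So $Z(\Pi_J)\le\Lambda^{|J|}Z(\Pi)$, and Lemma~\ref{lem:repair} applies.
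\end{proof}

As an application, consider a Bayesian network on Boolean variables in which each variable $v$ has a linear inequality $c_v$ over its parents, with integer coefficients of any sign. The variable is true with probability $p_v$ if $c_v$ holds and with probability $q_v$ otherwise, where $p_v,q_v\in[1/\Lambda,1-1/\Lambda]$.

The factor of $v$ is a positive function of the two bits $v$ and $c_v$, so it equals a constant times $\lambda_1^{v}\lambda_2^{c_v}\lambda_3^{vc_v}$. We express it by a choice rule for $v$ and by two indicators, one for $c_v$ and one for the conjunction of $v$ and $c_v$. Negative coefficients become weights of negative literals, and evidence becomes a set of denials. The strengths are at most $\Lambda^3$, and the treewidth grows by a constant factor. For polynomially bounded $\Lambda$, Theorem~\ref{thm:soft} thus gives an FPTAS for the probability of any evidence, and hence for conditional probabilities. It suffices that the underlying graph has bounded treewidth \emph{before} moralization, so the number of parents is unrestricted.

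\section{Smoothed Tractability}
\label{sec:smoothed}

We now allow arbitrary PWCs. An adversary chooses the rules, the literals, the weights and the activities, as well as a distribution for each threshold. For $\phi\ge1$, we call the resulting random program \emph{$\phi$-perturbed} if the thresholds are independent, and each threshold $\theta_v$ has a range $\{0,\dots,h_v\}$, $h_v\ge1$, in which no value has probability more than $\phi/h_v$. Thresholds up to $\phi$ may thus be fixed. A larger one may, for example, be drawn uniformly from an interval of relative length $1/\phi$. Here $n$ bounds the size of all outcomes.

\begin{theorem}\label{thm:smoothed}
Every $\phi$-perturbed PWC satisfies $\Pr[\kappa>K]\le168\,n^4\phi/K$ for all integers $K\ge3$. Hence, for every $\gamma>0$, the algorithm of Theorem~\ref{thm:main} stops within time $2^{O(w^2\log w)}(n\phi/\gamma)^{O(w)}\eps^{-O(1)}$ with probability at least $1-\gamma$. Its answer is always correct.
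\end{theorem}

\begin{proof}
We may assume $K\ge16n$, since the bound is trivial otherwise. Let $m=n+3$. By~\eqref{eq:geom}, the shifts with $|J|>m$ contribute at most
\[
2^n\lambda_0\cdot2^{-m}\sum_J(2/K)^{|J|}\le\lambda_0/4
\]
to $Z_K$. A shift with $|J|\le m$ uses no end position, and it moves $\theta_v$ by at most $\Delta_v=m\lfloor h_v/K\rfloor$. We put $\Delta_v=0$ for the network vertices that carry no threshold of $\Pi$.

For two vectors $\theta',\theta''$, let $F(\theta',\theta'')$ be the total activity of the sets $M\subseteq V$ that satisfy (S2) for the thresholds $\theta'$ and (S1) for the thresholds $\theta''$. Then $F(\theta,\theta)=Z$, and $Z(\Pi_J)\le F(\theta-\Delta,\theta+\Delta)$ whenever $|J|\le m$. By~\eqref{eq:geom},
\[
Z_K\le e^{1/4}F(\theta-\Delta,\theta+\Delta)+\lambda_0/4 .
\]
So $\kappa\le K$ holds whenever $F(\theta-\Delta,\theta+\Delta)\le e^{1/4}Z$.

Pass from $(\theta,\theta)$ to $(\theta-\Delta,\theta+\Delta)$ one vertex at a time, in a fixed order. At most $n$ of these steps have $\Delta_v>0$. Call a step \emph{bad} if it increases $F$ by a factor of more than $1+1/(4n)$. If no step is bad, then the required inequality holds.

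Consider the step for a vertex $v$ with $\Delta_v>0$, and fix all thresholds except $t=\theta_v$. Before the step, $F=F_1(t)+F_0(t)$, where $F_1$ collects the sets that contain $v$ and $F_0$ collects the others. After the step, $F=F_1(t-\Delta_v)+F_0(t+\Delta_v)$. The function $F_1$ is nonincreasing and $F_0$ is nondecreasing. Both take values in $\{0\}\cup[\lambda_0,2^{5n}\lambda_0]$. Along a residue class modulo $\Delta_v$, each of them can therefore change by a factor of more than $1+1/(4n)$ at most $1+20n^2$ times. So at most $42n^2\Delta_v$ values of $t$ make the step bad. Their total probability is at most
\[
42n^2\Delta_v\phi/h_v\le42n^2m\phi/K\le168\,n^3\phi/K .
\]
A union bound over the steps completes the proof.
\end{proof}

\section{Extensions}
\label{sec:extensions}

\paragraph{Sampling and reasoning with probabilities.}
The activities define a distribution on the stable models, in which $I$ has probability $\lambda(I)/Z(\Pi)$.

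\begin{theorem}
For a consistent PWC, one can sample from this distribution up to total variation distance $\eps$ within the time bound of Theorem~\ref{thm:main}. Within the same bound, one can deterministically compute the probability of any atom up to an additive error $\eps$.
\end{theorem}

\begin{proof}
The algorithm of Theorem~\ref{thm:main} finds a resolution $K\le\kappa$ with $Z_K\le4Z$. A partial assignment $\sigma$ to the atoms can be imposed by denials. They have rigid thresholds and do not raise the treewidth above $w$. Write $Z^\sigma$ and $Z_K^\sigma$ for the resulting counts. Each of them is the sum of its values for the two extensions of $\sigma$ by a further atom. Proposition~\ref{prop:core} estimates $Z^\sigma$ up to $\eps'Z_K^\sigma\le4\eps'Z$. With $\eps'=\eps/20$, this gives the probabilities of the atoms.

To sample, take $\eps'=\eps/(4n)$ and fix the atoms one by one, with probabilities proportional to the two estimates. If both estimates vanish, choose arbitrarily. For $Z^\sigma>0$, the next choice differs from the correct one by at most $\eps'Z_K^\sigma/Z^\sigma$ in total variation. The correct sampler reaches $\sigma$ with probability $Z^\sigma/Z$. Each of the at most $n$ rounds therefore contributes at most $\eps'Z_K/Z\le4\eps'$.
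\end{proof}

\paragraph{Integer variables.}
Corollary~\ref{cor:knapsack} also applies to variables with exponentially large ranges. The \emph{dual graph} of a system has the inequalities as vertices, and joins two of them if they share a variable.

\begin{corollary}
Consider systems $\sum_i a_{ij}x_i\le b_j$ over integer variables $0\le x_i\le u_i$, with all numbers nonnegative and written in binary. The number of solutions has an FPTAS on every class of such systems whose dual graphs have bounded treewidth.
\end{corollary}

\begin{proof}
Replace each $x_i$ by its binary digits. The condition $x_i\le u_i$ becomes one more knapsack inequality. The original inequalities that contain $x_i$ form a clique in the dual graph, so they lie in a common bag. Attach to this bag a copy that also contains the new inequality. Attach to the copy one further copy for each digit of $x_i$, with the digit added. This is a decomposition of the new incidence graph, and its width has grown by at most~$2$.
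\end{proof}

\section{Hardness}
\label{sec:hardness}

We first show that the exponent in Theorem~\ref{thm:main} is optimal up to a constant factor.

\begin{theorem}
Unless the Exponential Time Hypothesis fails, consistency of PWCs cannot be decided in time $f(w)(n\kappa)^{o(w)}$ for any function $f$.
\end{theorem}

\begin{proof}
Consider systems of $N$ equations $x+y+z=1$ over $\{0,1\}$. By the sparsification lemma~\cite{IPZ01} and the standard linear reduction from 3-SAT to 1-in-3-SAT, the hypothesis gives a constant $\delta>0$ such that they cannot be solved in time $O(2^{\delta N})$.

Split the equations into $w$ groups of size at most $\lceil N/w\rceil$. In each group, multiply the $i$-th equation by $4^{i-1}$ and add the results. No carries occur, so the sum is equivalent to the group. Make each sum the head of a rule with an empty body. Every atom occurs positively in such a head, so all models are stable. The program has treewidth at most $w$, size $N^{O(1)}$ and condition number at most $4^{\lceil N/w\rceil}+2$. For a sufficiently large constant $w$, the assumed algorithm would take time $O(2^{\delta N})$.
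\end{proof}

Next we ask which side constraints can be added to a knapsack system. For a finite set $\Gamma$ of Boolean relations, let $\#\textsc{Knap}(\Gamma)$ be the following problem. Given knapsack inequalities, constraints from $\Gamma$, and activities whose numerators and denominators are written in unary, compute the total weight of the solutions. Call a coordinate of a relation \emph{forced} if it is $1$ in all tuples. Call the relation \emph{hereditary} if it is closed under changing a $1$ to a $0$ in any coordinate that is not forced.

\begin{theorem}\label{thm:dichotomy}
If all relations in $\Gamma$ are hereditary, then $\#\textsc{Knap}(\Gamma)$ has an FPTAS for every fixed incidence treewidth. Otherwise it is NP-hard to approximate within a factor of~$2$, already for incidence treewidth at most~$3$.
\end{theorem}

\begin{proof}
Let all relations be hereditary and of arity at most $r$. Set every variable that occupies a forced coordinate to $1$, and adjust the capacities. If a capacity becomes negative or a constraint becomes unsatisfiable, the answer is $0$. Otherwise each remaining constraint is closed under subsets. It is then equivalent to at most $2^r$ inequalities of the form $\sum_{i\in S}x_i\le|S|-1$. The treewidth remains bounded, so Corollary~\ref{cor:knapsack} applies.

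Now let $P\in\Gamma$ be a relation of arity $r$ that is not hereditary. There are a coordinate $i$ that is not forced and a tuple $t\in P$ with $t_i=1$ such that changing $t_i$ to $0$ gives a tuple outside $P$. A \emph{gadget} for a variable $y$ is a constraint $P$ with $y$ in coordinate $i$ and fresh variables in the other coordinates. Put $q=2^{r+1}$. The fresh variable in coordinate $j$ gets activity $q$ if $t_j=1$, and $1/q$ if $t_j=0$. Let $g_0$ and $g_1$ be the total weights of the assignments to the fresh variables that satisfy $P$ for $y=0$ and for $y=1$.

\emph{Claim: $g_1\ge2g_0>0$.} We have $g_0>0$ because $i$ is not forced. The assignment taken from $t$ contributes to $g_1$ and not to $g_0$. It is at least $q$ times as heavy as any other assignment, so $g_0\le2^rg_1/q$.

Let $a_1,\dots,a_p$ with $p\ge2$ be an instance of \textsc{Partition} with sum $2b$. Consider the system
\[
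\sum_ia_iy_i\le b,\qquad\sum_ia_iy_i'\le b,\qquad y_i+y'_i\le1\quad(1\le i\le p).
\]
It has at most $3^p$ solutions, each with at most $p$ true variables. A solution with exactly $p$ true variables exists if and only if the numbers can be partitioned evenly. Attach $3p$ gadgets to each of the $2p$ variables. Up to a known common factor, this gives every variable the activity $\Lambda=(g_1/g_0)^{3p}\ge8^p$. The total weight is then at least $\Lambda^p$ for a yes-instance, and at most $3^p\Lambda^{p-1}<\Lambda^p/4$ for a no-instance. Deleting the two long inequalities from the incidence graph leaves a forest, so the treewidth is at most~$3$.
\end{proof}

The same reduction explains the hypotheses of Theorem~\ref{thm:packing}. The activity $8^p$ can be written down directly in binary, so $\Lambda$ cannot be exponential. The activity $8^p-1$ is obtained by deriving $y$ from any one of $3p$ fresh base atoms, so (P3) cannot be dropped.

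Finally, bounded treewidth is exactly the structural restriction that is needed.

\begin{theorem}
Let $\mathcal G$ be a minor-closed class of graphs, and consider $\#\textsc{Knap}(\emptyset)$ on systems whose incidence graph lies in $\mathcal G$. If $\mathcal G$ has bounded treewidth, there is an FPTAS. Otherwise there is no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{proof}
The first part is Corollary~\ref{cor:knapsack}. A minor-closed class of unbounded treewidth contains all planar graphs~\cite{RS86}. The independent sets of a planar graph are the solutions of the inequalities $x_u+x_v\le1$ for its edges, and the incidence graph of this system is planar. Goldberg, Jerrum and McQuillan~\cite[Corollary~2]{GJM15} proved that the total weight of the independent sets of a planar graph, at activity $312$, has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\section{Discussion}
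\label{sec:discussion}

The closest results to Corollary~\ref{cor:knapsack} concern a constant number $d$ of inequalities. Morris and Sinclair~\cite{MS04} and Dyer~\cite{Dyer03} gave an FPRAS for this case. Gopalan et al.~\cite{GKM11} gave an FPTAS with running time $(n/\eps)^{O(d^2)}$ times the length of the numbers, and they also treated one inequality over integer variables. The recent faster algorithms in~\cite{JPS26,CMMZ26} are for a single inequality. A system of $d$ inequalities has incidence treewidth at most $d$, so it is a special case of our setting.

The idea of repairing a near-solution by deleting a heaviest item, which we use in Theorem~\ref{thm:packing}, is Dyer's. His rounding loses a factor $(n+1)^d$, and the algorithm of Gopalan et al.\ for several inequalities builds on it. In our proof the corresponding factor is $(2K)^k$, and it involves only one bag. Running times that depend on a ratio of near-solutions to solutions go back to the work of Jerrum and Sinclair on perfect matchings~\cite{JS89}.

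Our tables are weighted subsets of partial assignments that are compressed along a tree. Bhattacharyya, Cormode, Fu and Meel~\cite{BCFM26} recently used this scheme to approximate total variation distances. Their compression is randomized, and it preserves the linear functionals of a feature vector of polynomial dimension. That tool does not directly apply here, because the matrix of a single comparison between two binary sums can have exponential rank. Lemma~\ref{lem:structure} and the relaxed contexts take its place. Assigning a configuration to its lightest block is a way of bounding sensitivities in the sense of Langberg and Schulman~\cite{LS10}. The use of dyadic boxes with the Beck--Fiala theorem follows Beck~\cite{Beck81}. Recording derivation orders within a bag is taken from Pichler et al.~\cite{PRSW14}.

Lampis~\cite{Lampis14} and Dreier, Ganian and Hamm~\cite{DGH23} handle large numbers on bounded treewidth by loosening or tightening the constraints by a factor $1+\eps$. This is a different guarantee from ours. Such a change may turn an inconsistent program into a consistent one, and it may multiply the number of solutions by an exponential factor. Theorem~\ref{thm:smoothed} is in the tradition of Beier and V\"ocking~\cite{BV06}, who derived smoothed polynomial time from pseudo-polynomial algorithms for binary optimization problems. Our version perturbs only the bounds, covers the nonmonotonic use of constraints in rule bodies, and extends to counting.

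\section{Conclusion}
\label{sec:conclusion}

We have shown that programs of bounded treewidth with binary weights can be solved, and their stable models approximately counted, in time polynomial in their size and their condition number. The NP-hardness at treewidth~1 is therefore confined to programs whose near-solutions dominate at every polynomial resolution. This cannot happen for the packing and soft constraints of Section~\ref{sec:worst}, and it is unlikely for any program with slightly perturbed bounds.

We have not optimized the constants in the exponent, and the algorithm is not practical in its present form. It would be interesting to know whether the factor $2^{O(w^2\log w)}$ can be lowered to $2^{O(w\log w)}$, which is the optimal dependence on treewidth for normal programs without weights~\cite{Hecher22}. Our method also leaves disjunctive heads open, since it relies on stability being witnessed by a derivation order.

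\end{document}
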